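\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\dist}{\operatorname{dist}}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exm}[thm]{Example}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Existence of Nash equilibria in\\ Cox process Hotelling games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Cox process Hotelling game of Anantharam and Baccelli, each player chooses the intensity of a Poisson process, within a budget, and is paid the base measure of its Voronoi cells. We take up their open problem of understanding when a Nash equilibrium exists. Suppose the base measure has a positive density on a convex set or a complete Riemannian manifold of dimension $d$. We show that the total budget determines a unique equilibrium measure, that approximate equilibria always exist and converge to it, and that a Nash equilibrium exists exactly when it is absolutely continuous. This is guaranteed if and only if $d=1$. In dimension one there is a Nash equilibrium for every density and all budgets, which refutes the non-existence theorem stated by Anantharam and Baccelli for the interval. In every dimension $d\ge2$ we construct a density for which no choice of budgets admits a Nash equilibrium. In dimension three, existence fails even for the uniform measure on a ball.
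\end{abstract}

\noindent{\bf Classification}: 60G55; 91A06; 91A60

\section{Introduction}

\subsection{Informal problem formulation}

A \emph{Cox process Hotelling game} \cite{AB} is played by $N\ge2$ players on a metric space $D$ carrying a \emph{base measure} $\eta$. Player $i$ picks a measure of mass $\rho_i$ that is absolutely continuous with respect to $\eta$, and receives a Poisson process with that intensity. Each location goes to the owner of the nearest point, and a player is paid the $\eta$-measure of what it captures. We ask when this game has a \emph{Nash equilibrium}.

We split the question in two. The first part is whether there is an \emph{equilibrium measure}: a total intensity, possibly singular, under which no location earns more than the average point. The second is whether this measure is absolutely continuous. Our results are as follows.
\begin{itemize}
\item When closed balls are compact, the first part has a positive answer exactly when the game has $\epsilon$-equilibria for all $\epsilon>0$ (Theorem \ref{thm:general}).
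\item For positive densities on convex sets and complete Riemannian manifolds, the equilibrium measure always exists and is unique (Theorem \ref{thm:exist}).
\item In dimension one it is always absolutely continuous. So a Nash equilibrium exists for all budgets, with no regularity assumption on the density (Theorem \ref{thm:one}).
\item In every dimension $d\ge2$ there is a density, bounded away from zero, whose equilibrium measure is singular for every total budget (Theorem \ref{thm:high}). For the uniform measure on a ball in $\R^3$, it charges a sphere whenever the total budget is at most $7$ (Theorem \ref{thm:ball}).
\end{itemize}

\subsection{Literature survey}

The main theorem of Anantharam and Baccelli \cite[Thm.~18]{AB} says that a Nash equilibrium exists if and only if a certain variational inequality has a solution, and that the players then use proportional pure strategies. They obtain existence in the unrestricted game when $D$ is compact and $\eta$ is invariant under a transitive group of isometries. Their example of non-existence \cite[Thm.~20]{AB} is the unit interval with total budget below $\log4$. That statement is incorrect: Example \ref{exm:interval} gives the equilibrium explicitly, and Remark \ref{rem:gap} locates the gap in the proof. We know of no later work on existence in this game.

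After normalization, an equilibrium measure is a symmetric mixed equilibrium of Hotelling's location game \cite{Hot} with a Poisson number of sellers, in the sense of Myerson \cite{My}. With a fixed number of sellers on an interval, mixed equilibria were studied by Shaked \cite{Sh}, Osborne and Pitchik \cite{OP} and Ewerhart \cite{Ew}. Reducing the indifference condition to a differential equation, as in Example \ref{exm:interval}, is familiar from that literature. Finite sets of locations or of consumers are treated by N\'u\~nez and Scarsini \cite{NS}, who also allow a random number of sellers, and by Frongillo et al.\ \cite{FHMT}.

Our proof of Theorem \ref{thm:exist} follows the pattern of Dasgupta and Maskin \cite{DM} and of \cite{OP}: approximate by finite games, and exclude atoms by a small deviation. Lemma \ref{lem:mono} is a quantitative relative of the concavity of the value observed in \cite{AB}, and we use it in the manner of Minty \cite{Mi}.

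\subsection{Notational conventions}

$B(y,r)$ is the closed ball of radius $r$ about $y$, and $B(y\to x):=B(y,\dist(x,y))$. In $\R^d$ we put $B_r:=B(0,r)$ and write $|A|$ for Lebesgue measure. We set $\psi(a):=\int_0^1e^{-au}du$, a strictly decreasing function with $\psi(a)\ge1-a/2$. Throughout,
\[
\rho:=\sum_i\rho_i,\qquad \theta_i:=\rho_i/\rho,\qquad v:=1-e^{-\rho},\qquad c:=\psi(\rho)=v/\rho .
\]

\subsection{Structure of the paper}

Section \ref{sec:game} defines the game and its equilibrium measures. Section \ref{sec:lemmas} proves the lemmas behind the general results of Section \ref{sec:general}. Section \ref{sec:one} treats dimension one, and Section \ref{sec:high} treats higher dimensions.

\section{Cox process Hotelling games}\label{sec:game}

\subsection{The game}

Let $D$ be a complete separable metric space. We normalize $\eta$ to be a probability measure and take $D$ to be its support. For a finite measure $\mu$ on $D$, put $F^\mu_y(r):=\mu(B(y,r))$ for $r\in\R$. Call $\mu$ \emph{tie-free} if $F^\mu_y$ is continuous for $\eta$-a.e.\ $y$. We assume that $\eta$ is tie-free; this is the non-conflicting condition of \cite{AB}.

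Let $\mcC(a)$ be the set of measures of mass $a$ that are absolutely continuous with respect to $\eta$. These are all tie-free. The action set of player $i$ is $\mcC(\rho_i)$, where $\rho_i>0$. Define
\[
\Psi_\mu(x):=\int_De^{-\mu(B(y\to x))}\,\eta(dy).
\]
This is the mean size of the cell of a point added at $x$ to a Poisson process of intensity $\mu$. It is continuous in $x$ when $\mu$ is tie-free. By \cite[Sec.~3.2]{AB}, a player who plays $\nu$, while the actions of the others sum to $\nu'$, has value
\[
V(\nu,\nu'):=\int\Psi_{\nu+\nu'}\,d\nu .
\]
Independent random actions $(\nu_1,\dots,\nu_N)$ form an \emph{$\epsilon$-equilibrium} if no player can gain more than $\epsilon$ in expectation by deviating. A \emph{Nash equilibrium} is a $0$-equilibrium. We write $\nu_{-i}:=\sum_{j\ne i}\nu_j$.

\subsection{Equilibrium measures}

If $\mu$ is tie-free then, for $\eta$-a.e.\ $y$,
\begin{equation}\label{eq:cons}
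\int e^{-\mu(B(y\to x))}\mu(dx)=\int e^{-F_y^\mu}\,dF_y^\mu=1-e^{-\mu(D)} .
\end{equation}
When $\mu(D)=\rho$ this gives $\int\Psi_\mu d\mu=v$, the conservation law of \cite[Lemma~5]{AB}. Thus the values of the players sum to $v$, and $\sup\Psi_\mu\ge c$.

\begin{defi}
An \emph{equilibrium measure} is a tie-free measure $\mu$ of mass $\rho$ such that $\Psi_\mu\le c$ on $D$. \hfill$\Box$
\end{defi}

By the conservation law and continuity, $\Psi_\mu=c$ on the support of an equilibrium measure.

We compare measures using the seminorm
\[
\|\sigma\|:=\Big(\int_D\sup_r|\sigma(B(y,r))|^3\,\eta(dy)\Big)^{1/3}.
\]
Note that $|\Psi_\lambda-\Psi_\mu|\le\|\lambda-\mu\|$ everywhere.

\section{Supporting lemmas}\label{sec:lemmas}

\subsection{A monotonicity inequality}

\begin{lem}\label{lem:mono}
If $\lambda$ and $\mu$ are tie-free and have mass $\rho$, then
\[
\frac{e^{-\rho}}6\|\lambda-\mu\|^3\le\int\Psi_\lambda\,d\mu+\int\Psi_\mu\,d\lambda-2v\le\frac\rho2\|\lambda-\mu\|^2 .
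\]
\end{lem}

\begin{proof}
Fix $y$ for which $F:=F_y^\mu$ and $G:=F_y^\lambda$ are continuous. The function $\Delta:=G-F$ vanishes at $\pm\infty$, so $\int e^{-F}d\Delta=\int e^{-F}\Delta\,dF$. Hence
\[
\int e^{-G}dF+\int e^{-F}dG-2v=\int\big(e^{-G}-e^{-F}+e^{-F}\Delta\big)\,dF .
\]
The integrand on the right lies between $e^{-\rho}\Delta^2/2$ and $\Delta^2/2$. We have $\int\Delta^2dF\le\rho\sup\Delta^2$. Since $\int\Delta^2d\Delta=0$, we also have
\[
\int\Delta^2dF=\frac12\int\Delta^2\,d(F+G)\ge\frac12\int\Delta^2|d\Delta|\ge\frac13\sup|\Delta|^3 .
\]
Now integrate over $y$, using Jensen's inequality for the upper bound.
\end{proof}

\subsection{Approximation and completeness}

\begin{lem}\label{lem:approx}
Let $\mathcal T$ be the set of tie-free measures of mass $\rho$, with the seminorm $\|\cdot\|$. Then $\mcC(\rho)$ is dense in $\mathcal T$. If closed balls in $D$ are compact, then $\mathcal T$ is complete.
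\end{lem}

\begin{proof}
Since $\eta$ has full support, any $\mu\in\mathcal T$ is a weak limit of measures $\mu_n\in\mcC(\rho)$. Whenever $F_y^\mu$ is continuous, $F_y^{\mu_n}\to F_y^\mu$ uniformly. So $\|\mu_n-\mu\|\to0$.

A Cauchy sequence in $\mathcal T$ has a subsequence along which, for a.e.\ $y$, $F_y^{\mu_n}$ converges uniformly to a continuous function. If balls are compact, a single such $y$ shows that the subsequence is tight. For a weak limit point $\mu$, that continuous function must be $F_y^\mu$. Hence $\mu\in\mathcal T$ and $\|\mu_n-\mu\|\to0$.
\end{proof}

\section{General results}\label{sec:general}

\subsection{Exact and approximate equilibria}

Part (c) below restates the criterion of \cite[Thm.~18]{AB}. It comes out of the proof of part (a).

\begin{thm}\label{thm:general}
(a) The game has an $\epsilon$-equilibrium for every $\epsilon>0$ if and only if
\begin{equation}\label{eq:inf}
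\inf_{\mu\in\mcC(\rho)}\ \sup_{x\in D}\Psi_\mu(x)=c .
\end{equation}
This holds if an equilibrium measure exists. The converse is true when closed balls are compact.

(b) Let $\mu$ be an equilibrium measure. Any equilibrium measure $\lambda$ satisfies $\|\lambda-\mu\|=0$. Any $\epsilon$-equilibrium satisfies $\E\|\nu_i-\theta_i\mu\|^3\le C\epsilon$ for all $i$, where $C$ depends only on $(\rho_1,\dots,\rho_N)$.

(c) A Nash equilibrium exists if and only if some equilibrium measure $\mu$ lies in $\mcC(\rho)$. In that case $(\theta_1\mu,\dots,\theta_N\mu)$ is one.
\end{thm}

\begin{proof}
Let $\mu\in\mcC(\rho)$ satisfy $\Psi_\mu\le c+\delta$. Lemma \ref{lem:mono} gives, for all $\lambda\in\mcC(\rho)$,
\begin{equation}\label{eq:guar}
\int\Psi_\lambda\,d\mu\ge v-\rho\delta+\frac{e^{-\rho}}6\|\lambda-\mu\|^3 .
\end{equation}
In the profile $(\theta_j\mu)_j$, player $i$ earns $\theta_iv$. If she deviates, the others together still earn at least $(1-\theta_i)(v-\rho\delta)$, by \eqref{eq:guar}. So the profile is a $\rho\delta$-equilibrium. This proves sufficiency in (a) and (c).

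Conversely, take an $\epsilon$-equilibrium. By Jensen's inequality, a deviation of player $i$ to $\nu$ earns at least $V(\nu,\E\nu_{-i})$. This equals $\theta_iv$ when $\nu$ is proportional to $\E\nu_{-i}$. Hence every player $i$ earns at least $\theta_iv-\epsilon$, and player $1$ earns at most $\theta_1v+(N-1)\epsilon$. With $\mu:=\E\nu_{-1}/(1-\theta_1)$, it follows that
\[
V(\nu,(1-\theta_1)\mu)\le\theta_1v+N\epsilon\qquad\text{for all }\nu\in\mcC(\rho_1).
\]
Given $\lambda\in\mcC(\rho)$ and $0<t\le\theta_1$, put $\lambda_t:=\mu+t(\lambda-\mu)$ and take $\nu=\lambda_t-(1-\theta_1)\mu$. We get $\int\Psi_{\lambda_t}d\mu\ge v-N\epsilon/(1-\theta_1)$. The upper bound of Lemma \ref{lem:mono}, applied to $\lambda_t$ and $\mu$, then yields
\[
\int\Psi_\mu\,d\lambda-v\le\frac{N\epsilon}{(1-\theta_1)t}+\frac{\rho^3t}2 .
\]
The supremum of the left side over $\lambda$ is $\rho(\sup\Psi_\mu-c)$. Taking $t=\sqrt\epsilon$ for small $\epsilon>0$ proves necessity in (a). Letting $t\to0$ when $\epsilon=0$ proves it in (c).

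By Lemma \ref{lem:approx}, an equilibrium measure gives \eqref{eq:inf}. If \eqref{eq:inf} holds, a minimizing sequence is Cauchy by Lemma \ref{lem:mono}. When balls are compact it has a limit, which is an equilibrium measure.

The first claim of (b) follows from Lemma \ref{lem:mono}. For the second, put $\sigma_i:=\nu_{-i}-(1-\theta_i)\mu$, and choose $\mu_n\in\mcC(\rho)$ with $\|\mu_n-\mu\|\to0$. Applying \eqref{eq:guar} to the deviations $\theta_i\mu_n$ gives
\[
\E V(\nu_i,\nu_{-i})+\epsilon\ge\theta_i\Big(v+\frac{e^{-\rho}}6\E\|\sigma_i\|^3\Big).
\]
Summing, $\sum_i\theta_i\E\|\sigma_i\|^3\le6Ne^\rho\epsilon$. Finally, $\nu_i-\theta_i\mu=\frac1{N-1}\sum_j\sigma_j-\sigma_i$.
\end{proof}

Compactness of $D$ does not by itself give an equilibrium measure.

\begin{exm}
Glue three unit segments at a common endpoint $o$, with the path metric and normalized length. For $y$ in one segment, $B(y\to o)$ stays in that segment. A tie-free $\mu$ of mass $\rho$ has no atom at $o$, so convexity gives $\Psi_\mu(o)\ge e^{-\rho/3}$. The convex function $e^{\rho/3}\psi(\rho)$ equals $1$ at $0$ and is below $1$ at $4$. So for $0<\rho\le4$ there is no equilibrium measure, and no $\epsilon$-equilibrium for small $\epsilon$. \hfill$\Box$
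\end{exm}

\subsection{Existence of the equilibrium measure}

Call $(D,\eta)$ \emph{regular of dimension $d$} if $D$ is a closed convex subset of $\R^d$ with nonempty interior, or a complete connected Riemannian $d$-manifold without boundary, and $\eta$ has an a.e.\ positive density with respect to volume.

In the convex case $\Psi_\mu$ is defined on all of $\R^d$. Projecting $x$ onto $D$ does not increase its distance to any $y\in D$. Hence a bound $\Psi_\mu\le c$ on $D$ extends to $\R^d$.

\begin{thm}\label{thm:exist}
Let $(D,\eta)$ be regular. For every $\rho>0$ there is exactly one equilibrium measure $\mu_\rho$. Consequently $\epsilon$-equilibria exist for all $\epsilon>0$. A Nash equilibrium exists if and only if $\mu_\rho\ll\eta$, and then $(\theta_1\mu_\rho,\dots,\theta_N\mu_\rho)$ is the only one.
\end{thm}

\begin{proof}
\emph{Ties.} For $x\ne z$, the set of $y$ equidistant from $x$ and $z$ is null. Indeed, the Lipschitz functions $\dist(x,\cdot)$ and $\dist(z,\cdot)$ have equal gradients at almost every point of this set. Off the two cut loci, which are null, equal distances and equal gradients force $x=z$.

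Let $\mu$ be any finite measure on $D$. By Fubini's theorem, for a.e.\ $y$ and $\mu$-a.e.\ $x$, the sphere about $y$ through $x$ has mass exactly $\mu\{x\}$. In particular, atomless measures are tie-free. Put
\[
\tilde\Psi_\mu(x):=\psi(-\mu\{x\})\,\Psi_\mu(x)\ \ge\ \Psi_\mu(x).
\]
Since $a\psi(-a)e^{-u}=\int_{u-a}^ue^{-s}ds$, the extra factor accounts for the jumps of $F_y^\mu$ in \eqref{eq:cons}. Thus
\begin{equation}\label{eq:cons2}
\int\tilde\Psi_\mu\,d\mu=1-e^{-\mu(D)} .
\end{equation}

\emph{Finite games.} Let $S_n\subset D$ be increasing finite sets with dense union. For $x\in S_n$, the map $\mu\mapsto\tilde\Psi_\mu(x)$ is continuous on the simplex of measures of mass $\rho$ on $S_n$. Kakutani's theorem gives $\mu_n$ in this simplex that is carried by the maximizers of $\tilde\Psi_{\mu_n}$ over $S_n$. By \eqref{eq:cons2} the maximum is $c$.

Pass to a subsequence converging vaguely to $\mu$, so that $\mu(D)\le\rho$. Given $x\in D$, take $x_n\in S_n$ tending to $x$. Balls are compact, so $\limsup_n\mu_n(B(y\to x_n))\le\mu(B(y\to x))$. Fatou's lemma gives $\Psi_\mu(x)\le c$. As $c<1$, we have $\mu\ne0$.

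\emph{No atoms and no loss of mass.} Suppose $a:=\mu\{x\}>0$. Let $(x_t)$ be a unit speed geodesic with $x_0=x$, taken in $\R^d$ in the convex case. For a.e.\ $y$, the function $\dist(x_t,y)$ has a nonzero derivative at $t=0$. So $\mu(B(y\to x_t))$ tends to $\mu(B(y\to x))$ as $t\to0$ from one side, and is at most $\mu(B(y\to x))-a$ for small $t$ on the other. Fatou's lemma, applied to the average of $\Psi_\mu(x_t)$ and $\Psi_\mu(x_{-t})$, gives
\[
\frac{1+e^a}2\,\Psi_\mu(x)\le c .
\]
By strict convexity $\psi(-a)<(1+e^a)/2$. Hence $\tilde\Psi_\mu\le c$ everywhere, strictly at atoms. Now \eqref{eq:cons2} gives $\psi(\mu(D))\le\psi(\rho)$, strictly if there is an atom. Since $\mu(D)\le\rho$, it follows that $\mu(D)=\rho$ and that $\mu$ is atomless. So $\mu$ is an equilibrium measure.

\emph{Uniqueness.} By Theorem \ref{thm:general}, it remains to show that $\|\sigma\|=0$ implies $\sigma=0$. For continuous compactly supported $\varphi$, with $dy$ denoting volume,
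\[
0=r^{-d}\int_D\varphi(y)\,\sigma(B(y,r))\,dy\ \longrightarrow\ \int\varphi\,\Theta\,d\sigma\qquad(r\to0),
\]
where $\Theta(x):=\lim_{r\to0}r^{-d}\operatorname{vol}(B(x,r)\cap D)$ is positive on $D$. So $\sigma=0$.
\end{proof}

\section{Games in dimension one}\label{sec:one}

\subsection{Nash equilibria always exist}

\begin{thm}\label{thm:one}
Let $D$ be a closed interval, bounded or not, or a circle. Let $\eta$ have an a.e.\ positive density $h$. Then the game has a unique Nash equilibrium for every $N\ge2$ and all budgets.
\end{thm}

\begin{proof}
We must show that the singular part $\mu^s$ of $\mu:=\mu_\rho$ vanishes. For an interval, extend $h$ by zero and put $\ell:=\infty$. For a circle of length $2\ell$, lift $h$ and $\mu$ periodically to $\R$. Let $F$ and $H$ be primitives of $\mu$ and $h$; both are continuous. Then $\Psi_\mu=R+L$, where
\[
R(x):=e^{F(x)}\int_x^{x+\ell}e^{-F(2y-x)}h(y)\,dy,\qquad
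L(x):=e^{-F(x)}\int_{x-\ell}^xe^{F(2y-x)}h(y)\,dy .
\]

Both integrals are locally absolutely continuous in $x$. To see this for the first, restrict $x$ to a bounded interval. On the relevant range $e^{-F}$ is bounded and nonincreasing, so it is a mixture, of finite total weight, of indicators of half-lines $(-\infty,u)$ with $u\le\infty$. For one such indicator the integral is
\[
\big[H(\min\{x+\ell,(x+u)/2\})-H(x)\big]_+ ,
\]
which is absolutely continuous uniformly in $u$. The second integral is symmetric.

Thus $R$ and $L$ are continuous and of locally bounded variation, and the singular part of $d(R\pm L)$ is $(R\mp L)\mu^s$.

For any continuous $\varphi$ of locally bounded variation, $|d\varphi|$ gives no mass to a level set of $\varphi$; this follows from Banach's indicatrix formula. Since $\mu$ is carried by $\{R+L=c\}$, the choice $\varphi=R+L$ shows that $\mu^s$ is carried by $\{R=L\}$. The choice $\varphi=R-L$ then shows that $(R+L)\mu^s=0$. So $\mu^s=0$.
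\end{proof}

\subsection{The unit interval}

The following computation is independent of Theorems \ref{thm:exist} and \ref{thm:one}.

\begin{exm}\label{exm:interval}
Let $\eta$ be Lebesgue measure on $[-\frac12,\frac12]$, let $\rho>0$, and put $b:=e^{-\rho/2}$. For $u>0$ define
\[
\omega(u):=\sinh u\,\Big(\tanh\frac u2\Big)^{1/b},\qquad
W(u):=\frac c{\omega(u)}\int_0^u\omega,\qquad
p(u):=\frac{W(u)}{b\sinh u}.
\]
From $(\omega\sinh u)'=\omega\,(2\cosh u+1/b)$ we get $0<p\le p(0+)=c/(1+2b)$. Extend $p$ to an even continuous function and $W$ to an odd one. Differentiation gives $W'=c-(1+b\cosh u)p$. Also
\[
a:=\int_0^{\rho/2}p<\frac{\rho c}2<\frac12 .
\]
Let $G:[-a,a]\to[-\frac\rho2,\frac\rho2]$ be the inverse of $u\mapsto\int_0^up$, extended to $\R$ as a continuous function constant on either side. We claim that the measure $\mu$ with density $f:=G'$ is an equilibrium measure.

We have $\Psi_\mu(x)=R(x)+R(-x)$, where $R(x)=\frac12e^{G(x)}\int_x^{1-x}e^{-G}$. Since $G(1-x)=\rho/2$ on $D$,
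\[
R'=fR-\tfrac12(1+be^G).
\]
On $[-a,a]$ we have $fp(G)=1$ and $fW(G)=b\sinh G$, so $\frac12(c+W(G))$ solves the same linear equation. Its difference from $R$ is therefore a multiple of $e^G$. Hence $\Psi_\mu=c+\kappa\cosh G$ on $[-a,a]$ for some constant $\kappa$, and the conservation law forces $\kappa=0$. On $(a,\frac12)$ we have $\Psi_\mu'=-b\sinh(\rho/2)<0$, and $\Psi_\mu$ is even. This proves the claim.

By Theorem \ref{thm:general}(c), the densities $\theta_if$ form a Nash equilibrium. \hfill$\Box$
\end{exm}

\begin{rem}\label{rem:gap}
For $\rho<\log4$ this contradicts \cite[Thm.~20]{AB}. The proof there shows that $\Psi_\mu$ is not constant on $D$, and infers that its maximum exceeds its $\mu$-average. The inference fails when $\mu$ is carried by the set of maximizers, as it is here. \hfill$\Box$
\end{rem}

\section{Nash equilibria may not exist in higher dimensions}\label{sec:high}

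\subsection{The uniform ball in dimension three}

\begin{thm}\label{thm:ball}
Let $\eta$ be uniform on $B_1\subset\R^3$ and let $0<\rho\le7$. Then $\mu_\rho$ gives positive mass to a sphere. Hence the game has no Nash equilibrium.
\end{thm}

\begin{proof}
By uniqueness, $\mu:=\mu_\rho$ is rotation invariant. Let $m$ be its image under $z\mapsto|z|$. Suppose that $m$ is atomless, and let $a\in(0,1]$ be the largest point of its support.

For $|x|=r\in(0,1]$, use the coordinates $p:=|y|+|x-y|$ and $q:=|y|-|x-y|$. In them $\eta$ has density $3(p^2-q^2)/(16r)$, and $\mu(B(y\to x))$ is a function $\Lambda(q,p)$. Thus
\[
Y(r):=\frac{16r}3\Psi_\mu(x)=\int_{-r}^r\int_r^{2-q}(p^2-q^2)e^{-\Lambda(q,p)}\,dp\,dq .
\]
The fraction of the sphere $|z|=u$ lying in $B(y\to x)$ is $\frac{(p-u)(u-q)}{2u(p+q)}$ if $|q|<u<p$, and is $0$ or $1$ otherwise. So $\Lambda$ is $C^1$ on $\{0<|q|<p\}$, with
\begin{align*}
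\partial_p\Lambda&=\int_{|q|}^p\frac{u^2-q^2}{2u(p+q)^2}\,m(du)\le\frac{\rho(p-q)^2}{2p},\\
-\partial_q\Lambda&=\int_{|q|}^p\frac{p^2-u^2}{2u(p+q)^2}\,m(du)\le\frac{\rho(p-q)^2}{2|q|},
\end{align*}
where each of the two upper bounds is for the derivative \emph{multiplied by} $p^2-q^2$; that is,
\begin{equation}\label{eq:Lam}
(p^2-q^2)\,\partial_p\Lambda\le\frac{\rho(p-q)^2}{2p},\qquad
(p^2-q^2)\,|\partial_q\Lambda|\le\frac{\rho(p-q)^2}{2|q|}.
\end{equation}
We have
\begin{align*}
Y'(r)={}&\int_r^{2-r}(p^2-r^2)e^{-\Lambda(r,p)}dp+\int_r^{2+r}(p^2-r^2)e^{-\Lambda(-r,p)}dp\\
&-\int_{-r}^r(r^2-q^2)e^{-\Lambda(q,r)}dq ,
\end{align*}
and \eqref{eq:Lam} allows a second differentiation, so $Y\in C^2(0,1]$. Since $m$ is atomless, $a$ is a limit from below of points of its support, where $Y(r)=16cr/3$. Hence $Y'(a)=16c/3$ and $Y''(a)=0$.

For $p>a$ we have $\Lambda(a,p)=0$, $\Lambda(-a,p)=\rho$ and $\partial_q\Lambda(\pm a,p)=0$. Using $\Lambda\le\rho$ and \eqref{eq:Lam} in the third integral, we obtain
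\[
c=\tfrac3{16}Y'(a)\le e^{-\rho}+\tfrac v4(1-a)^2(2+a),\qquad
0=Y''(a)\le-4v(1-a^2)+\tfrac43\rho a^2 .
\]
The second inequality says that $a^2\ge3c/(1+3c)$. As $c\ge\psi(7)>0.142$, this gives $a>0.54$. The first then gives
\[
\frac1\rho-\frac1{e^\rho-1}\le\frac{(1-a)^2(2+a)}4<0.135 .
\]
The left side decreases in $\rho$ and exceeds $0.141$ at $\rho=7$, a contradiction.
\end{proof}

\subsection{A base measure with no Nash equilibrium for any budgets}

\begin{thm}\label{thm:high}
Let $d\ge2$, and let $D\subset\R^d$ be a compact convex set with nonempty interior and $D=-D$. There is a probability density $h$ on $D$, bounded away from zero, such that for every $\rho>0$ the support of $\mu_\rho$ has Lebesgue measure zero. For this base measure there is no Nash equilibrium, whatever the number of players and their budgets.
\end{thm}

The density will have two ingredients. A slowly vanishing concentration of mass at the origin forces $\mu_\rho$ to concentrate there too. A small bump of $h$ at $y$ then makes $\Psi_{\mu_\rho}$ drop abruptly across the sphere $|x-y|=|y|$, which opens a gap in the support. Rows of such bumps, at finer and finer scales, open enough gaps to make the support null.

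We rescale so that $D\subset B_1$, and write $\|\cdot\|_1$ for the norm of $L^1(B_1)$.

\subsection{Regularity that is uniform in the intensity}

For $g\in L^1(D)$ and atomless $\mu$ on $D$, put $\Psi_\mu^g(x):=\int e^{-\mu(B(y\to x))}g(y)\,dy$. Let $O_s$ be the rotation by angle $s$ in a given $2$-plane through the origin, and let $\partial P:=\frac d{ds}P\circ O_s|_{s=0}$.

\begin{lem}\label{lem:reg}
(a) $\|\Psi_\mu^g\circ O_s-\Psi_\mu^g\|_1\le C|s|\int|y|\,|g(y)|\,dy$, where $C$ depends only on $d$.

(b) For fixed $g$ and $k$, the functions $P=\Psi_\mu^g$ with $\mu(D)\le k$ form a relatively compact subset of $W^{1,1}(B_1)$. In particular, uniformly over these $P$,
\[
\big\|t^{-1}(P-P\circ O_{-t})-(\partial P)\circ O_s\big\|_1\to0\qquad\text{as }s,t\to0 .
\]
\end{lem}

\begin{proof}
(a) The function $x\mapsto e^{-\mu(B(y\to x))}$ is an average of indicators of balls about $y$, with radii in $[0,\infty]$. Also, $|O_sx-y|=|x-O_{-s}y|$ differs from $|x-y|$ by at most $|s||y|$. So each indicator changes only on a shell whose volume inside $B_1$ is at most $C|s||y|$.

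(b) Put $T_zg(x):=\int1(|x-y|<|z-y|)\,g(y)\,dy$. Since $T_0g$ is a mixture of indicators of balls, $T_0$ is bounded from $L^1(B_2)$ to $BV(\R^d)$. For bounded $g$, the function $T_0g$ is locally Lipschitz off the origin. Because $d\ge2$, it then lies in $W^{1,1}$. By density, $T_0$ maps $L^1(B_2)$ boundedly into $W^{1,1}(\R^d)$. As $T_z$ is conjugate to $T_0$ by a translation, $(z,g)\mapsto T_zg$ is continuous from $D\times L^1(D)$ to $W^{1,1}$.

Let $\chi_z(y):=e^{-\mu(B(y\to z))}$. Integrating $e^{-F_y^\mu}dF_y^\mu$ over $(|x-y|,\infty)$ shows that
\[
\Psi_\mu^g=e^{-\mu(D)}\int g+\int T_z(g\chi_z)\,\mu(dz).
\]
Now $\chi_z$ is the mean of the indicator of a random Voronoi cell, which is convex. Convex subsets of $B_1$ have bounded perimeter, so all the $\chi_z$, for all $z$ and $\mu$, lie in one compact subset of $L^1(B_1)$. Since $0\le\chi_z\le1$, the same is true of the $g\chi_z$. Thus the $T_z(g\chi_z)$ lie in one compact subset of $W^{1,1}$. Its closed convex hull is compact, which proves the first claim.

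The second claim follows because rotations act continuously on $L^1(B_1)$, uniformly on compact subsets.
\end{proof}

\subsection{Construction of the density}

\emph{Charts.} Let $x_0\ne0$ be an interior point of $D$. Choose an interior point $y_0$, not on the line $\R x_0$, with $|x_0-y_0|=|y_0|$. Such points exist near $x_0/2$. Let $O_s$ rotate the plane spanned by $x_0$ and $y_0$, oriented so that $|O_sx_0-y_0|$ has positive derivative at $s=0$. Put $y_\phi:=O_\phi y_0$.

By the implicit function theorem, the equation $|x-y_\phi|=|y_0|$ defines a smooth function $\phi=\vartheta(x)$ near $x_0$. It satisfies $\vartheta(x_0)=0$ and $\vartheta(O_sx)=\vartheta(x)+s$ for small $s$. Its gradient at $x_0$ is a nonzero multiple of $x_0-y_0$, so it is not parallel to $x_0+y_0$. Thus $\vartheta(x)$ and $|x+y|$ can be completed to local coordinates, uniformly for $y$ near $y_0$.

Hence there are open balls $U,\mathcal Y\subset D$ about $x_0,y_0$, a compact interval $I\subset[-\frac12,\frac12]$ and a constant $C_0$ with the following properties. First, $\vartheta(U)\subset I$, and $y_\phi\in\mathcal Y$ for $\phi\in I$. Second, for all $y\in\mathcal Y$ and all Borel sets $A,A'\subset\R$,
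\begin{gather}
\tfrac d{ds}|O_sx-y|\,\big|_{s=0}\ge1/C_0\qquad(x\in U),\label{eq:C1}\\
\big|\{x\in U:\vartheta(x)\in A,\ |x+y|\in A'\}\big|\le C_0|A||A'| .\label{eq:C2}
\end{gather}
Call these data a \emph{chart}, and let $U'$ be the ball concentric with $U$ of half the radius.

Choose charts numbered $j=0,1,\dots$ whose balls $U'$ cover almost all of $D$. Assign to the integer $k\ge1$ the chart $j$ for which $k/2^j$ is an odd integer. For each chart, the sum of $1/k$ over the integers assigned to it diverges.

\emph{Masses.} For $k\ge0$ put
\[
n_k:=(1+k/10)^{-1/2},\qquad\gamma_k:=\frac{n_k^2(n_k-n_{k+1})}{2000},\qquad\epsilon_k:=\frac{\gamma_k}{2(k!)^2}.
\]
These sequences decrease, $n_0=1$, and $n_{k+1}\ge0.95\,n_k$. For $k\ge1$ we have $\sum_{j\ge k}\epsilon_j\le\gamma_k$ and $\sum_{j>k}\epsilon_j\le2\epsilon_k/k^2$.

\emph{Stages.} Let $\sigma_0:=1$, and let $h_1$ be constant on $D$ with mass $1-n_1$. Suppose that a bounded even $h_k$ of mass $1-n_k$ has been built. Using the chart assigned to $k$, make the following choices in order.
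\begin{enumerate}
\item Choose an integer $M_k\ge1$ and put $t_k:=1/(kM_k)$. By Lemma \ref{lem:reg}(b), we can take $M_k$ so large that
\begin{equation}\label{eq:smooth}
\big\|t_k^{-1}(P-P\circ O_{-t_k})-(\partial P)\circ O_s\big\|_1\le\epsilon_k/k^2
\end{equation}
whenever $P=\Psi_\mu^{h_k}$, $\mu(D)\le k$ and $|s|\le1/M_k$. For $k\ge2$ we also require $k^2/M_k<\epsilon_{k-1}t_{k-1}$. This makes the intervals $J_k:=[\epsilon_kt_k,\,k^2/M_k]$ pairwise disjoint.
\item Choose $0<w_k\le\min\{t_k^2,\epsilon_k/k^2\}$ so that the balls $B(y_\phi,w_k)$, for $\phi\in I\cap M_k^{-1}\mathbb Z$, lie in $\mathcal Y$. Divide mass $\epsilon_k/2$ equally among them, uniformly within each, to get a density $g_k^+$. Each ball receives at least $\epsilon_k/(4M_k)$. Put $g_k^-(y):=g_k^+(-y)$.
\item Choose $0<\zeta_k\le\min\{w_k,\sigma_{k-1},\frac14\}$ so that $h_k$ has mass at most $\gamma_k$ in every slab of width $4\zeta_k$. Put $L_k:=\lceil1/\gamma_k\rceil$ and $\sigma_k:=\zeta_k^{2L_k+3}$.
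\item Let $b_k$ be uniform on $B_{\sigma_k}\cap D$ with mass $n_k-n_{k+1}-\epsilon_k$. Put $h_{k+1}:=h_k+g_k^++g_k^-+b_k$.
\end{enumerate}
Let $h:=\lim_kh_k$ and $\eta(dy):=h(y)dy$. Then $h$ is an even probability density, $h\ge h_1>0$ on $D$, and
\begin{equation}\label{eq:core}
\eta(B_{\sigma_k})\ge n_k-\gamma_k\ge0.99\,n_k .
\end{equation}
For $k\ge1$, every slab $S$ of width $4\zeta_k$ satisfies
\begin{equation}\label{eq:slab}
\eta(S)\le n_k+\gamma_k,\qquad\eta(S\setminus B_{\sigma_k})\le2\gamma_k .
\end{equation}

From now on fix $\rho>0$, and write $\mu:=\mu_\rho$ and $\Psi:=\Psi_\mu$. By uniqueness, $\mu$ is invariant under $z\mapsto-z$.

\subsection{Concentration at the origin}

\begin{lem}\label{lem:core}
Let $\bar\rho:=\min\{\rho,1\}$. Then $\mu(B_{w_k})\ge\bar\rho\,n_k/10$ for all large $k$.
\end{lem}

\begin{proof}
For $k\ge1$, one of the shells $\{\zeta_k^{2j+2}<|z|\le\zeta_k^{2j}\}$, $1\le j\le L_k$, has $\mu$-mass at most $\rho\gamma_k$. Let $r_k$ be its inner radius, so that $4\sigma_k\le r_k\le\zeta_k^4$. Put $r_0:=2$. The $r_k$ decrease. Define
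\[
m_k:=\mu(B_{r_k}),\quad\kappa_k(y):=e^{-\mu(B(y\to0)\setminus B_{r_k})},\quad Q_k:=\int\kappa_k\,d\eta,\quad\beta_k:=4\rho\gamma_k .
\]
Note that $Q_k\le1$, and that $\kappa_k=1$ on $B_{\sigma_k}$.

\emph{Step 1: three inequalities.} We claim that
\begin{gather}
Q_k\psi(m_k)\le c+\beta_k,\qquad\text{and}\quad Q_k\psi(m_k)\ge c-\beta_k\ \text{ if }m_k>0,\label{eq:a}\\
Q_k\frac{1+e^{-m_k}}2-n_k\frac{1-e^{-m_k}}2\le c+\beta_k,\label{eq:b}\\
Q_{k+1}\ge Q_ke^{-\delta_k/2}+0.9\,n_k(1-e^{-\delta_k/2}),\qquad\delta_k:=m_k-m_{k+1}.\label{eq:c}
\end{gather}
The first two hold for $k=0$, because $m_0=\rho$, $Q_0=n_0=1$ and $e^{-\rho}\le c$. Take $k\ge1$ and drop the index. We first show that
\begin{equation}\label{eq:sep}
\Big|\Psi(x)-\int e^{-\mu(B(y\to x)\cap B_r)}\kappa(y)\,\eta(dy)\Big|\le3\rho\gamma\qquad\text{for }|x|\le r/\zeta .
\end{equation}
The left side is at most $\int_{|z|>r}\eta(A_z)\,\mu(dz)$, where $A_z$ is the set of $y\in D$ for which $z$ lies in exactly one of $B(y\to x)$ and $B(y\to0)$. The chosen shell contributes at most $\rho\gamma$. If $|z|>r/\zeta^2$ and $y\in A_z$, then
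\[
\big||z|^2-2y\cdot z\big|\le|x|^2+2|y||x|\le3\zeta|z| .
\]
So $A_z$ lies in a slab of width $3\zeta$. It also misses $B_\sigma$, since for $|y|\le\sigma$ both balls lie in $B_{|x|+2\sigma}$. By \eqref{eq:slab}, $\eta(A_z)\le2\gamma$. This proves \eqref{eq:sep}.

If $m>0$, average \eqref{eq:sep} over $x$ with respect to $\mu|_{B_r}$, on whose support $\Psi=c$. Applying \eqref{eq:cons} to $\mu|_{B_r}$ gives \eqref{eq:a}. If $m=0$, take $x=0$ instead.

For \eqref{eq:b}, fix a unit vector $\xi$ and average \eqref{eq:sep} over $x=\pm(r/\zeta)\xi$. If $|y\cdot\xi|\ge2\zeta$, then for one of these two points and all $z\in B_r$,
\[
|z-y|^2-|x-y|^2\ge-2r-|x|^2+4r>0 .
\]
So the average of $e^{-\mu(B(y\to x)\cap B_r)}$ is at least $(1+e^{-m})/2$ outside a slab of width $4\zeta$. On the slab it is at least $e^{-m}$. Now use $\Psi\le c$, \eqref{eq:slab} and $1-e^{-m}\le\rho$.

For \eqref{eq:c}, note that $B(y\to0)\setminus\{0\}$ lies in an open half-space bounded by a hyperplane through $0$. By symmetry it contains at most half the mass of $B_{r_k}\setminus B_{r_{k+1}}$. Thus $\kappa_{k+1}\ge\kappa_ke^{-\delta_k/2}$. Both $\kappa_k$ and $\kappa_{k+1}$ equal $1$ on $B_{\sigma_{k+1}}$, whose $\eta$-measure is at least $0.9\,n_k$ by \eqref{eq:core}. This gives \eqref{eq:c}.

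\emph{Step 2: a starting index.} If $\rho\le4$, put $k_0:=0$. Otherwise let $k_0$ be the largest $k$ with $n_k\ge4/\rho$. For $k\ge k_0$ we have $\rho n_k\le5\bar\rho$, and so
\begin{equation}\label{eq:err}
\beta_k\le\bar\rho\,n_k(n_k-n_{k+1})/100 .
\end{equation}
We show by induction that $m_k\ge\bar\rho n_k/10$ for $k\ge k_0$. This suffices, since $r_k\le w_k$. If $\rho\le4$, the bound holds at $k_0$ because $m_0=\rho$. If $\rho>4$, then at $k=k_0$ we have $c\le n_k/4$, so \eqref{eq:core}, \eqref{eq:a} and \eqref{eq:err} give $0.99\,\psi(m_k)\le0.26$. Hence $m_{k_0}\ge1$.

\emph{Step 3: the induction.} Assume the bound at $k$, drop the index, and write $m':=m_{k+1}$. We may suppose that $m'<n/10$, so that $\psi(m')\ge0.95$. Put $\Gamma(u):=e^{u/2}\psi(u)=\frac{\sinh(u/2)}{u/2}$. Combining \eqref{eq:c} with \eqref{eq:a} at $k$ and $k+1$ gives
\begin{equation}\label{eq:rec}
0.85\,n(1-e^{-\delta/2})\le Qe^{-m/2}\big(\Gamma(m)-\Gamma(m')\big)+2\beta .
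\end{equation}
For $0\le u\le1$ we have $1-e^{-u/2}\ge0.39u$ and $\Gamma'(u)\le u/10$.

Suppose $m>n$. Then $\delta\ge0.9m$, so by concavity the left side of \eqref{eq:rec} is at least $0.76\,n(1-e^{-m/2})$. Comparison of power series gives $\Gamma(m)-1\le\frac12(\cosh\frac m2-\Gamma(m))$. Since $\Gamma(m')\ge1$, it follows from \eqref{eq:a} and \eqref{eq:b} that the right side is at most
\[
\frac Q2\Big(\frac{1+e^{-m}}2-\psi(m)\Big)+2\beta\le\frac n4(1-e^{-m})+3\beta\le\frac n2(1-e^{-m/2})+3\beta .
\]
Thus $3\beta\ge0.26\,n(1-e^{-n/2})\ge n^2/10$, contradicting \eqref{eq:err}.

So $m\le n\le1$, and \eqref{eq:rec} gives $0.33\,n\delta\le0.1\,n\delta+2\beta$. Hence $\delta\le10\beta/n\le\bar\rho(n_k-n_{k+1})/10$, which completes the induction.
\end{proof}

\subsection{The support is null}

\begin{proof}[Proof of Theorem \ref{thm:high}]
Let $u:=c-\Psi\ge0$ and $E:=\{x\in D:u(x)=0\}$. The set $E$ contains the support of $\mu$. Suppose $|E|>0$, and fix a chart with $\alpha:=|E\cap U'|>0$. We show that
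\begin{equation}\label{eq:goal}
|\{x\in D:u(x)\in J_k\}|\ge\frac\alpha{7k}
\end{equation}
for all large $k$ assigned to this chart. This is a contradiction, since these sets are disjoint and the sum of the lower bounds diverges.

Take such a $k\ge\rho$, and write $M,t,w,\epsilon$ for $M_k,t_k,w_k,\epsilon_k$. Constants below do not depend on $k$. Decompose
\[
\Psi=P+G^++G^-+Z,\qquad P:=\Psi_\mu^{h_k},\quad G^\pm:=\Psi_\mu^{g_k^\pm}.
\]
The density defining $Z$ is $\sum_{j\ge k}b_j+\sum_{j>k}(g_j^++g_j^-)$. Its integral against $|y|$ is at most $\sigma_k+2\epsilon/k^2\le3\epsilon/k^2$.

By Lemma \ref{lem:reg}, $\Psi\in W^{1,1}$ and $\|\partial(\Psi-P)\|_1\le C\epsilon$. The gradient of a Sobolev function vanishes a.e.\ on a level set, so $\partial\Psi=0$ a.e.\ on $E$. By Markov's inequality, for large $k$ the set
\[
E':=\{x\in E\cap U':|\partial P(x)|\le k^{1/4}\epsilon\}
\]
has measure at least $\alpha/2$.

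Let $A:=M^{-1}\mathbb Z+[t/3,2t/3]$. For large $k$, rotations by angles up to $2/M$ keep $U'$ inside $U$. For each $x\in E'$, the condition $\vartheta(O_{-s}x)\in A$ holds for a fraction $1/(3k)$ of the $s\in[0,1/M]$. By Fubini's theorem we can fix $s\in[0,1/M]$ such that
\[
\Sigma:=\{x\in O_{-s}E':\vartheta(x)\in A\}\qquad\text{satisfies}\qquad|\Sigma|\ge\frac\alpha{6k}.
\]
For $x\in\Sigma$ put $x':=O_{-t}x$, and write $\Delta\varphi(x):=\varphi(x')-\varphi(x)$. Since $\Psi(x')\le c$, we have $u(x)\ge\Delta\Psi(x)$. We estimate the four parts of $\Delta\Psi$.

\emph{The term $G^+$.} By \eqref{eq:C1}, every $y\in\mathcal Y$ is closer to $x'$ than to $x$. So every such $y$ contributes nonnegatively to $\Delta G^+(x)$.

Take $\phi\in M^{-1}\mathbb Z$ with $\vartheta(x)-\phi\in[t/3,2t/3]$. The arc from $x'$ to $x$ passes through a point where $\vartheta=\phi$. So $\phi\in I$ and, by \eqref{eq:C1},
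\[
|x'-y_\phi|\le|y_\phi|-\frac t{3C_0},\qquad|x-y_\phi|\ge|y_\phi|+\frac t{3C_0}.
\]
For large $k$ we have $3w<t/(3C_0)$. Then $B_w\subset B(y\to x)\setminus B(y\to x')$ for every $y\in B(y_\phi,w)$. Lemma \ref{lem:core} and $1/M=kt$ give a constant $c_1>0$ such that
\[
\Delta G^+\ge e^{-\rho}\mu(B_w)\frac\epsilon{4M}\ge c_1k^{1/2}\epsilon t\qquad\text{on }\Sigma .
\]

\emph{The term $G^-$.} This is a mixture, of total weight $\epsilon/2$, of indicators $1(|x+y|<r)$ with $y\in\mathcal Y$. Such an indicator differs at $x$ and $x'$ only if $|x+y|$ is within $t$ of $r$. Since $|A\cap I|\le1/k$, \eqref{eq:C2} gives $\int_\Sigma|\Delta G^-|\le C\epsilon t/k$. So $|\Delta G^-|\le k^{1/4}\epsilon t$ on $\Sigma$, outside a set of measure at most $Ck^{-5/4}$.

\emph{The term $Z$.} By Lemma \ref{lem:reg}(a), $\|\Delta Z\|_1\le C\epsilon t/k^2$. So $|\Delta Z|\le\epsilon t$ outside a set of measure at most $Ck^{-2}$.

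\emph{The term $P$.} For $x\in\Sigma$ we have $O_sx\in E'$. By \eqref{eq:smooth}, $|\Delta P|\le(k^{1/4}+1)\epsilon t$ on $\Sigma$, outside a set of measure at most $k^{-2}$.

Altogether, for large $k$ and outside a subset of $\Sigma$ of measure $O(k^{-5/4})$,
\[
u\ge(c_1k^{1/2}-2k^{1/4}-2)\,\epsilon t\ge\epsilon t .
\]
For the upper bound, $u=\Psi\circ O_s-\Psi$ on $\Sigma$, so Lemma \ref{lem:reg}(a) gives $\int_\Sigma u\le C/M$. Hence $u\le k^2/M$ on $\Sigma$, outside a set of measure at most $Ck^{-2}$. Since $|\Sigma|\ge\alpha/(6k)$, this proves \eqref{eq:goal}.

Therefore $|E|=0$. By Theorem \ref{thm:exist}, the game has no Nash equilibrium.
\end{proof}

\begin{rem}
The density in Theorem \ref{thm:high} is unbounded. By Theorem \ref{thm:ball}, no smoothness assumption on the density restores existence in dimension three. We do not know whether a density that is bounded above and away from zero on a planar convex body always admits a Nash equilibrium. \hfill$\Box$
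\end{rem}

\begin{thebibliography}{99}
\bibitem{AB} V. Anantharam and F. Baccelli. Nash equilibrium structure of Cox process Hotelling games. arXiv:2008.06617, 2020. Statement numbers refer to this version.
\bibitem{DM} P. Dasgupta and E. Maskin. The existence of equilibrium in discontinuous economic games, I and II. \emph{Review of Economic Studies} 53 (1986), 1--41.
\bibitem{Ew} C. Ewerhart. Mixed equilibrium in a pure location game: the case of $n\ge4$ firms. \emph{The B.E. Journal of Theoretical Economics} 15 (2015), 457--472.
\bibitem{FHMT} R. Frongillo, M. Hsu, M. Monroe and A. Thilagar. Equilibria in large position-optimization games. arXiv:2602.15225, 2026.
\bibitem{Hot} H. Hotelling. Stability in competition. \emph{Economic Journal} 39 (1929), 41--57.
\bibitem{Mi} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal} 29 (1962), 341--346.
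\bibitem{My} R. B. Myerson. Population uncertainty and Poisson games. \emph{International Journal of Game Theory} 27 (1998), 375--392.
\bibitem{NS} M. N\'u\~nez and M. Scarsini. Large spatial competition. In \emph{Spatial Interaction Models}, Springer, 2017.
\bibitem{OP} M. J. Osborne and C. Pitchik. The nature of equilibrium in a location model. \emph{International Economic Review} 27 (1986), 223--237.
\bibitem{Sh} A. Shaked. Existence and computation of mixed strategy Nash equilibrium for 3-firms location problem. \emph{Journal of Industrial Economics} 31 (1982), 93--96.
\end{thebibliography}

\end{document}
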